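\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Subspaces of Lipschitz-free $p$-spaces}
\author{Claude}
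\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A16, 46B80, 46B85, 28A75}
\keywords{Quasi-Banach space, Lipschitz-free $p$-space, Schur $p$-property, purely $1$-unrectifiable space}

\begin{abstract}
Let $0<p<1$ and let $(\MM,d)$ be an arbitrary $p$-metric space. We prove that every closed subspace of the Lipschitz-free $p$-space $\F_p(\MM)$ contains $\ell_p$ or is isomorphic to a subspace of $L_p[0,1]$. For complete $\MM$ we prove that $\F_p(\MM)$ has the Schur $p$-property if and only if $(\MM,d^p)$ is purely $1$-unrectifiable. Both results come from a description of the bounded sets without $\ell_p$-sequences: up to an arbitrarily small error, such a set is supported on finitely many points and curve fragments.
\end{abstract}
\maketitle

\section*{Introduction}

To every $p$-metric space $\MM$, $0<p\le1$, one can attach a $p$-Banach space $\F_p(\MM)$ which linearizes the Lipschitz maps from $\MM$ into $p$-Banach spaces. For $p=1$ this is the classical Lipschitz-free space. For $p<1$ the construction is due to Albiac and Kalton \cite{AK}, and the basic theory was laid out in \cite{AACD}. Without the Hahn--Banach theorem, lower estimates of the norm are hard to obtain, and for a long time it was not even known that a subset of $\MM$ spans a copy of its own free $p$-space. C\'uth and Raunig \cite{CR} proved this for metric spaces. Albiac and Ansorena \cite{AA} then proved it for all $p$-metric spaces, building on the reduction to trees found in \cite{CR}. So subsets give rise to subspaces. In this paper we ask what the subspaces of $\F_p(\MM)$ look like in general.

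For $p=1$ there is no restriction at all, since every separable Banach space $X$ embeds linearly into $\F_1(X)$, by a theorem of Godefroy and Kalton \cite{GK}. For $p<1$ it is known that $\F_p(\MM)$ contains $\ell_p$ whenever $\MM$ is infinite \cite{AACD20}, and that $L_p=L_p[0,1]$ is a Lipschitz-free $p$-space \cite[Theorem 4.13]{AACD}. Following \cite{AABC}, a $p$-Banach space has the \emph{Schur $p$-property} if each of its infinite bounded uniformly separated subsets contains a sequence equivalent to the unit vector basis of $\ell_p$. The strongest structural result we know of is due to Albiac, Ansorena and C\'uth \cite{AAC}: if $\MM$ is a $q$-metric space for some $q>p$, then $\F_p(\MM)$ has the Schur $p$-property. The gap between $p$ and $q$ is essential there, as the example of $L_p$ shows. In particular, that theorem does not cover $\F_p(X)$ for a general $p$-Banach space $X$.

Our main result needs no assumption on $\MM$. From now on $0<p<1$.

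\begin{thmx}[see Theorem~\ref{thm:dichotomy}]\label{thmx:A}
Let $\MM$ be a $p$-metric space. Every closed subspace of $\F_p(\MM)$ contains an isomorphic copy of $\ell_p$ or is isomorphic to a subspace of $L_p$.
\end{thmx}

\noindent This is a dichotomy in the spirit of Kadec and Pe\l czy\'nski \cite{KP}, and it identifies exactly the subspaces without $\ell_p$ which can occur. For example, a Banach space embeds into some Lipschitz-free $p$-space if and only if it embeds into $L_p$. Thus $c_0$ and $\ell_r$, $r>2$, never do, although every separable $p$-Banach space embeds isometrically, as a $p$-metric space, into its own free $p$-space. It also follows that every infinite-dimensional closed subspace of $\F_p(\MM)$ contains $\ell_r$ for some $r\in[p,2]$, which is the analogue of Aldous' theorem on subspaces of $L_1$ \cite{Aldous}.

The second result tells when the first alternative always holds. A \emph{curve fragment} in a metric space is a bi-Lipschitz copy of a compact subset of $\R$ of positive measure. The space is \emph{purely $1$-unrectifiable} if it contains no curve fragment.

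\begin{thmx}[see Theorem~\ref{thm:schur}]\label{thmx:B}
Let $(\MM,d)$ be a complete $p$-metric space. Then $\F_p(\MM)$ has the Schur $p$-property if and only if the metric space $(\MM,d^p)$ is purely $1$-unrectifiable. Otherwise $\F_p(\MM)$ contains $L_p$.
\end{thmx}

\noindent This is the counterpart for $p<1$ of the theorem of Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP} on the Schur property of $\F_1(\MM)$. It contains the theorem from \cite{AAC} quoted above, because a snowflaked metric $(d^q)^{p/q}$ is purely $1$-unrectifiable. As applications we characterize the $p$-Banach spaces $X$ for which $\F_p(X)$ has the Schur $p$-property, and we show that every infinite-dimensional complemented subspace of a Lipschitz-free $p$-space contains $\ell_p$.

Behind both theorems is the fact that a bounded set without $\ell_p$-sequences is concentrated near finitely many points and curve fragments (Corollary~\ref{cor:intrinsic}). To prove it, we view $\|\mu\|^p$ as the cost of a branched transport network in the sense of \cite{Xia} and record where this cost is spent. If it is spent, in the limit, away from the rectifiable part of the space, then the norm is asymptotically additive (Theorem~\ref{thm:singular}). For networks of bounded length we obtain this by contracting small balls, in the spirit of \cite{Bate,AGPP}. For long networks carrying small masses we use the integrality of network flows. This last step has no analogue for $p=1$, and it is the reason why the two theories differ.

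The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and lists the results we quote. Section~\ref{sec:singular} proves the asymptotic additivity. In Section~\ref{sec:free} we describe the sets without $\ell_p$-sequences and deduce Theorems~\ref{thmx:A} and~\ref{thmx:B}. A few problems are posed in Section~\ref{sec:open}.

\section{Preliminaries and notation}\label{sec:prelim}

Scalars are real. A pair $(\MM,d)$ is a \emph{$p$-metric space} if $d^p$ is a metric. A \emph{molecule} on $\MM$ is a finitely supported measure of total mass zero. A \emph{chain} is a finite formal sum $T=\sum_ja_j[x_j,y_j]$ with \emph{coefficients} $a_j\in\R$ and \emph{vertices} $x_j,y_j\in\MM$; we never combine its terms. Its \emph{boundary} is the molecule $\partial T=\sum_ja_j(\delta_{y_j}-\delta_{x_j})$. For a pseudometric $\tau$ on $\MM$ we put
\[
N_\tau(\mu)=\inf\Big\{\sum_j|a_j|^p\tau(x_j,y_j)\colon \mu=\partial\sum_ja_j[x_j,y_j]\Big\}.
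\]
By \cite[Theorem 4.10]{AACD}, $\F_p(\MM)$ is the completion of the space of molecules under the $p$-norm given by $\|\mu\|^p=N_{d^p}(\mu)$. We use the canonical embedding theorem in the following form.

\begin{theorem}[{\cite[Theorem 3.5]{AA}; \cite{CR} for metric spaces}]\label{thm:canonical}
There is $\Gamma\geq1$, depending only on $p$, such that $\|\mu\|^p_{\F_p(\NN)}\le\Gamma\|\mu\|^p_{\F_p(\MM)}$ for all $p$-metric spaces $\NN\subset\MM$ and all molecules $\mu$ on $\NN$.
\end{theorem}

Every metric space embeds isometrically into some $\ell_\infty(I)$. We therefore work in
\[
\Omega=\ell_\infty(I),\qquad \rho(x,y)=\|x-y\|_\infty,\qquad \F=\F_p(\Omega,\rho^{1/p}),\qquad N=N_\rho=\|\cdot\|_\F^p.
\]
All metric notions in $\Omega$, including the Hausdorff measure $\HH$ and the closed balls $B(x,r)$, refer to $\rho$. For $A\subset\Omega$ we denote by $\F(A)$ the closure in $\F$ of the molecules supported in $A$. By Theorem~\ref{thm:canonical}, if $(\MM,d^p)\subset(\Omega,\rho)$, then $\F_p(\MM)$ is canonically isomorphic to $\F(\MM)$.

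By McShane's theorem applied to each coordinate, Lipschitz maps into $\Omega$ extend to any larger pseudometric space with the same constant. A Lipschitz map $R$ between two spaces of the form $\ell_\infty(I)$ induces the push-forward operator $R_*$, and $N(R_*\mu)\le\Lip(R)N(\mu)$.

For a chain $T=\sum_ja_j[x_j,y_j]$ in $\Omega$ we define its \emph{length}, \emph{cost} and \emph{cost measure} by
\[
\ell(T)=\sum_j\rho(x_j,y_j),\quad c(T)=\sum_j|a_j|^p\rho(x_j,y_j),\quad m_T=\sum_j|a_j|^p\rho(x_j,y_j)\,\delta_{x_j}.
\]
Its \emph{mesh} is $\max_j\rho(x_j,y_j)$. By subdividing the segments $[x_j,y_j]$ we can make the mesh arbitrarily small without changing the boundary or the cost.

All pseudometrics $\tau$ on $\Omega$ will be dominated by a multiple of $\rho$, so $N_\tau$ extends to a continuous subadditive function on $\F$. For nonempty $A\subset\Omega$ we use in particular
\[
(\rho/A)(x,y)=\min\{\rho(x,y),\ \rho(x,A)+\rho(y,A)\}.
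\]

\begin{fact}\label{fact:basic}
Let $\tau,\tau'$ be pseudometrics on $\Omega$ and let $A\subset\Omega$ be nonempty.
\begin{enumerate}[(a)]
\item\label{it:super} $N_\tau+N_{\tau'}\le N_{\tau+\tau'}$.
\item\label{it:quot} $N_{\rho/A}(\mu)=\inf\{N(\mu-\nu)\colon\nu\in\F(A)\}$ for $\mu\in\F$. Hence $N(\mu-R_*\mu)\le2N_{\rho/A}(\mu)$ if $R\colon\Omega\to\Omega$ is $1$-Lipschitz and is the identity on $A$.
\item\label{it:comp} If $\tau'\le L\tau$ on $A\times A$, then $N_{\tau'}\le\Gamma LN_\tau$ on $\F(A)$. If moreover $\tau'=\rho$, then $N\le LN_\tau$ on $\F(A)$.
\item\label{it:cube} If $A$ is finite, there are a compact cube $Q\subset\ell_\infty(A)$ and $1$-Lipschitz maps $\Phi\colon\Omega\to Q$, $\Psi\colon Q\to\Omega$ such that $\Psi\circ\Phi$ is the identity on $A$.
\end{enumerate}
\end{fact}
\begin{proof}
It suffices to consider molecules, and \ref{it:super} is obvious. In \ref{it:quot}, one inequality holds because $N_{\rho/A}\le N$ and $N_{\rho/A}$ vanishes on $\F(A)$. For the other, whenever $(\rho/A)(x_j,y_j)<\rho(x_j,y_j)$, replace $[x_j,y_j]$ by two terms joining $x_j$ and $y_j$ to almost nearest points of $A$. For \ref{it:comp}, apply Theorem~\ref{thm:canonical} to the $p$-metric $(\tau+\eta\rho)^{1/p}$ and let $\eta\to0$. If $\tau'=\rho$, extend instead the identity of $A$ to an $L$-Lipschitz map $(\Omega,\tau)\to(\Omega,\rho)$ and push chains forward. In \ref{it:cube}, take $\Phi(x)=(\min\{\rho(x,a),\diam A\})_{a\in A}$. It is isometric on $A$, and $\Psi$ is an extension of the inverse of $\Phi|_A$.
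\end{proof}

A \emph{curve} is the image of a Lipschitz map defined on $[0,1]$. We call a nonempty compact set $E$ \emph{flat} if there is $f\colon E\to\R$ with $\frac12\rho(x,y)\le|f(x)-f(y)|\le\rho(x,y)$ for $x,y\in E$.

\begin{fact}[{Kirchheim \cite[Lemma 4 and Theorem 7]{Kirchheim}}]\label{fact:kirchheim}
Every curve in a metric space is covered, up to an $\HH$-null set, by countably many flat sets.
\end{fact}

An \emph{$\ell_p$-sequence} is a sequence equivalent to the unit vector basis of $\ell_p$. For a bounded sequence in a $p$-Banach space only the lower estimate needs to be checked. A set is \emph{$\ell_p$-free} if it is bounded and contains no $\ell_p$-sequence. Operators map $\ell_p$-free sets to $\ell_p$-free sets, and the Schur $p$-property says that all $\ell_p$-free sets are totally bounded. We shall produce $\ell_p$-sequences by the following standard argument.

\begin{lemma}\label{lem:extract}
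Let $(u_n)$ be bounded in $\F$ and let $\beta>0$. If $\liminf_nN(z+u_n)\geq N(z)+\beta$ for every molecule $z$, then some subsequence satisfies $N(\sum_ka_ku_{n_k})\geq\frac\beta2\sum_k|a_k|^p$ for all finitely supported $(a_k)$.
\end{lemma}
\begin{proof}
By density the assumption holds for all $z\in\F$. Let $V\subset\F$ be a finite-dimensional subspace and $0<\eta<1$. For all large $n$ we have
\[
N(z+u_n)\geq(1-\eta)(N(z)+\beta),\qquad z\in V.
\]
Indeed, if $\eta N(z)\geq\beta+\sup_nN(u_n)$, this is the triangle inequality, and the remaining $z$ form a totally bounded set. By homogeneity, $N(z+au_n)\geq(1-\eta)(N(z)+\beta|a|^p)$ for $z\in V$ and $a\in\R$. Choose $n_k$ inductively, with $V$ spanned by the previously chosen vectors and with $\eta=\eta_k$, where $\prod_k(1-\eta_k)\geq\frac12$.
\end{proof}

\section{Asymptotic additivity away from curves}\label{sec:singular}

This section contains our main lower estimate of the norm, Theorem~\ref{thm:singular}. It concerns chains whose cost is spent, in the limit, in the following way.

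\begin{definition}
A finite Borel measure $\sigma$ carried by a compact subset of $\Omega$ is \emph{curve-singular} if for every curve $C\subset\Omega$ there is a Borel set $Z$ with $\HH(Z)=0$ and $\sigma(C\setminus Z)=0$.
\end{definition}

Dirac measures are curve-singular, and so is the area measure on a square. A measure dominated by a multiple of a curve-singular one is curve-singular.

\begin{theorem}\label{thm:singular}
Let $K\subset\Omega$ be compact and let $(T_n)$ be chains with vertices in $K$, with bounded costs and with meshes tending to zero. Suppose that all weak$^*$ cluster points of $(m_{T_n})$ are curve-singular. Then for every molecule $z$,
\[
N(z+\partial T_n)\geq N(z)+\tfrac13N(\partial T_n)-o(1).
\]
\end{theorem}

Subsection~\ref{subsec:small} deals with the terms of $T_n$ which have small coefficients, and Subsection~\ref{subsec:balls} with the remaining ones.

\subsection{Chains with small coefficients}\label{subsec:small}
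If a molecule is the boundary of a short chain, that chain can absorb rounding errors in any other chain with the same boundary.

\begin{lemma}\label{lem:rounding}
Let $P$ and $Q=\sum_ja_j[x_j,y_j]$ be chains with $\partial P=\partial Q$. For every $t>0$,
\[
N(\partial P)\le t^p\ell(P)+\sum_j\min\{|a_j|^p,\,t^{p-1}|a_j|\}\,\rho(x_j,y_j).
\]
\end{lemma}
\begin{proof}
Consider the directed multigraph whose edges are the terms of $P$ and of $Q$. The coefficients of $Q-P$ form a circulation on it. The incidence matrix of a directed graph is totally unimodular, so the circulations lying between given integer bounds form a polytope with integer vertices \cite{Schrijver}. Hence $Q-P$ is the expectation of a random circulation $Q'-P'$ in which every coefficient has been rounded, up or down, to an adjacent multiple of $t$. We have $\partial P=\partial Q'+\partial(P-P')$, where $P-P'$ is formed edge by edge, and so
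\[
N(\partial P)\le\mathbb E\,c(Q')+t^p\ell(P).
\]
Let $a_j'$ be the rounded value of $a_j$. Since $a_ja_j'\geq0$, we have $\mathbb E|a'_j|=|a_j|$. Thus $\mathbb E|a_j'|^p\le|a_j|^p$ by concavity. Since $a'_j\in t\mathbb Z$, we also have $|a'_j|^p\le t^{p-1}|a'_j|$, whence $\mathbb E|a'_j|^p\le t^{p-1}|a_j|$.
\end{proof}

We call a sequence of chains \emph{diffuse} if the costs are bounded and the largest absolute value of a coefficient tends to zero.

\begin{lemma}\label{lem:split}
Let $(T_n)$ be chains with bounded costs and let $\eta>0$. After passing to a subsequence, we can partition the terms as $T_n=T_n^++T_n^0+T_n^-$, where $c(T_n^0)<\eta$, the sequence $(T_n^-)$ is diffuse, and the coefficients of $T_n^+$ exceed in absolute value some $\lambda>0$ independent of $n$. In particular, $\ell(T_n^+)\le\lambda^{-p}c(T_n)$.
\end{lemma}
\begin{proof}
Let $T_{n,k}$ consist of the terms of $T_n$ with $|a_j|\le1/k$. Pass to a subsequence such that $\theta_k=\lim_nc(T_{n,k})$ exists for every $k$, and let $\theta=\lim_k\theta_k$. Choose $k_n\to\infty$ so slowly that $c(T_{n,k_n})\to\theta$, and fix $k$ with $\theta_k<\theta+\eta$. For large $n$, put $T_n^-=T_{n,k_n}$, let $T_n^0$ be the rest of $T_{n,k}$, and take $\lambda=1/k$.
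\end{proof}

The next statement resembles the Brezis--Lieb lemma. It is false for $p=1$.

\begin{proposition}\label{prop:diffuse}
Let $(P_n)$ be chains with bounded lengths and costs, and let $(D_n)$ be diffuse. Then
\[
N(\partial P_n+\partial D_n)\geq N(\partial P_n)+N(\partial D_n)-o(1).
\]
\end{proposition}
\begin{proof}
It is enough to prove the inequality up to an error $2\eta$, for arbitrary $\eta>0$, along a subsequence of any given subsequence. Choose chains $Q_n$ with $\partial Q_n=\partial P_n+\partial D_n$ and $c(Q_n)\le N(\partial Q_n)+1/n$, and split them by Lemma~\ref{lem:split}. Put
\[
\nu_n=\partial(P_n-Q_n^+)=\partial(Q_n^0+Q_n^--D_n).
\]
The chains $P_n-Q_n^+$ have lengths bounded by some $L$. The chains $Q_n^--D_n$ are diffuse, so for them $\sum_j|a_j|\rho(x_j,y_j)\to0$; here we use $p<1$. By Lemma~\ref{lem:rounding}, $\limsup_nN(\nu_n)\le t^pL+\eta$ for every $t>0$. Hence $\limsup_nN(\nu_n)\le\eta$. Finally, $\partial P_n=\partial Q_n^++\nu_n$ and $\partial D_n=\partial(Q_n^0+Q_n^-)-\nu_n$, so
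\[
N(\partial P_n)+N(\partial D_n)\le c(Q_n)+2N(\nu_n).\qedhere
\]
\end{proof}

\subsection{Contraction of small balls and the proof of Theorem~\ref{thm:singular}}\label{subsec:balls}
Let $\BB$ be a finite family of balls $B(x_j,r_j)$, $r_j>0$. We put $m_\BB=\sum_jr_j\delta_{x_j}$, and we denote by $\rho_\BB$ the largest pseudometric which is at most $\rho$ and vanishes on each ball of $\BB$. Thus $\rho_\BB(a,b)$ is the minimum of $\rho(a,b)$ and of the sums
\[
\rho(a,B_1)+\rho(B_1,B_2)+\dots+\rho(B_k,b)
\]
over sequences of distinct balls from $\BB$.

A sequence $(\BB_n)$ of such families is \emph{negligible} if the centres lie in a fixed compact set, the largest radius tends to zero, the measures $m_{\BB_n}$ are bounded, and all their weak$^*$ cluster points are curve-singular.

\begin{lemma}\label{lem:contract}
If $(\BB_n)$ is negligible, then $\rho_{\BB_n}\to\rho$ uniformly on $\Omega\times\Omega$.
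\end{lemma}
\begin{proof}
Suppose not. Passing to a subsequence, we find $\kappa>0$ and distinct balls $B_1,\dots,B_k\in\BB_n$, depending on $n$, such that
\[
\sum_{i<k}\rho(B_i,B_{i+1})\le\rho(a_n,b_n)-\kappa,
\]
where $a_n$ and $b_n$ are the centres of $B_1$ and $B_k$. Let $\gamma_n\colon[0,1]\to\Omega$ be the polygon through the centres of $B_1,\dots,B_k$, run at constant speed. Its part outside the balls has length at most $\rho(a_n,b_n)-\kappa$, and its total length is at most $\rho(a_n,b_n)+2m_{\BB_n}(\Omega)$. All these polygons lie in one compact convex set. So we may assume that $\gamma_n$ converges uniformly to a Lipschitz map $\gamma$, with image $C$ and endpoints $a,b$, and that $m_{\BB_n}$ converges weak$^*$ to a curve-singular measure $\sigma$.

Put $f=\rho(a,\cdot)$ and $\eta=\kappa/4$. Choose a compact $A\subset C$ with $\sigma(A)=0$ and $\HH(C\setminus A)<\eta$. Since $f(C)\supset[0,\rho(a,b)]$, the Lebesgue measure of $f(A)$ satisfies $|f(A)|\geq\rho(a,b)-\eta$. Let $A_\delta$ be the closed $\delta$-neighbourhood of $A$, and fix $\delta>0$ with $\sigma(A_{2\delta})<\eta$. Take a finite union $J\subset[0,1]$ of closed intervals with $A\subset\gamma(J)\subset A_\delta$. Continuous images of intervals are intervals, so uniform convergence gives
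\[
\lim_n|f(\gamma_n(J))|=|f(\gamma(J))|\geq\rho(a,b)-\eta.
\]
On the other hand, for large $n$ every ball of $\BB_n$ which meets $\gamma_n(J)$ has its centre in $A_{2\delta}$. Therefore
\[
\limsup_n|f(\gamma_n(J))|\le\limsup_n\big(\rho(a_n,b_n)-\kappa+2m_{\BB_n}(A_{2\delta})\big)\le\rho(a,b)-\kappa+2\eta.
\]
Hence $\kappa\le3\eta$, a contradiction.
\end{proof}

We also need multiplicative control at small distances. A maximal function argument provides it outside slightly larger balls.

\begin{lemma}\label{lem:vitali}
Let $(\BB_n)$ be negligible. There is a negligible sequence $(\BB_n')$ such that each ball of $\BB_n$ lies in a ball of $\BB_n'$, and $\rho(a,b)\le2\rho_{\BB_n}(a,b)$ whenever $a\notin\bigcup\BB'_n$ and $b\in\Omega$.
\end{lemma}
\begin{proof}
Fix $n$ and write $\BB=\BB_n=\{B(x_j,r_j)\}_j$ and $m=m_\BB$. Put
\[
\bar s_n=4\max\big\{2\sup(\rho-\rho_\BB),\ \max_jr_j\big\}.
\]
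By Lemma~\ref{lem:contract}, $\bar s_n\to0$. Let $s_j$ be the largest $s\le\bar s_n$ with $m(B(x_j,s))\geq s/16$. Then $s_j\geq r_j$.

Suppose that $\rho_\BB(a,b)<R/2$, where $R=\rho(a,b)$. We claim that $a\in B(x_j,s_j)$ for some $j$. Note that $R<2\sup(\rho-\rho_\BB)$. Let $\mathcal C\subset\BB$ consist of the balls which meet $B(a,R)$, let $\Sigma$ be the sum of their radii, and let $G\subset\R$ be the image of $\bigcup\mathcal C$ under $\rho(a,\cdot)$. The function
\[
x\mapsto\big|[0,\min\{\rho(a,x),R\}]\setminus G\big|
\]
is $1$-Lipschitz and constant on each ball of $\BB$. So $\rho_\BB(a,b)\geq R-2\Sigma$, and therefore $\Sigma>R/4$. Let $B(x_j,r_j)$ be a largest ball in $\mathcal C$, and put $t=\max\{R,r_j\}$. The ball $B(x_j,4t)$ contains $a$ and all the centres of $\mathcal C$, so its $m$-measure is at least $\max\{R/4,r_j\}\geq t/4$. As $4t\le\bar s_n$, we get $4t\le s_j$, and the claim follows.

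By the Vitali covering lemma there is a disjoint subfamily $\{B(x_j,s_j)\}_{j\in J}$ such that every $B(x_i,s_i)$ lies in some ball of $\BB_n'=\{B(x_j,3s_j)\}_{j\in J}$. It remains to see that $(\BB_n')$ is negligible. We have $3s_j\le48\,m(B(x_j,s_j))$, the balls $B(x_j,s_j)$, $j\in J$, are disjoint, and $\bar s_n\to0$. Thus the measures $m_{\BB_n'}$ are bounded, and each of their cluster points is at most $48$ times a cluster point of $(m_{\BB_n})$.
\end{proof}

\begin{proposition}\label{prop:short}
The conclusion of Theorem~\ref{thm:singular} holds if, in addition, all coefficients of all $T_n$ exceed some $\lambda>0$ in absolute value.
\end{proposition}
\begin{proof}
Let $\BB_n$ consist of the balls $B(x_j,\rho(x_j,y_j))$, where $a_j[x_j,y_j]$ runs over the terms of $T_n$ with $x_j\ne y_j$. Since $m_{\BB_n}\le\lambda^{-p}m_{T_n}$, this sequence is negligible. Take $(\BB_n')$ from Lemma~\ref{lem:vitali} and put
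\[
U_n=\bigcup\BB_n',\qquad\alpha_n=\rho_{\BB_n'},\qquad\beta_n=\rho/(\Omega\setminus U_n),\qquad u_n=\partial T_n.
\]
Then $N_{\rho_{\BB_n}}(u_n)=N_{\alpha_n}(u_n)=0$.

We first check that $\alpha_n+\beta_n\le\rho$. If the segment from $x$ to $y$ lies in $U_n$, then $\alpha_n(x,y)=0$. Otherwise let $x'$ and $y'$ be the first and the last point of the closure of its part outside $U_n$. Then $\alpha_n(x,y)\le\rho(x',y')$ and $\beta_n(x,y)\le\rho(x,x')+\rho(y',y)$.

Next, let $\nu\in\F(\Omega\setminus U_n)$. By Lemma~\ref{lem:vitali} and Fact~\ref{fact:basic}\ref{it:comp},
\[
N(\nu)\le2N_{\rho_{\BB_n}}(\nu)=2N_{\rho_{\BB_n}}(\nu-u_n)\le2N(u_n-\nu).
\]
So $N(u_n)\le3N(u_n-\nu)$, and Fact~\ref{fact:basic}\ref{it:quot} gives $N_{\beta_n}(u_n)\geq\frac13N(u_n)$.

Finally, $\alpha_n\to\rho$ on the finite support of $z$ by Lemma~\ref{lem:contract}. Hence $N_{\alpha_n}(z)\to N(z)$ by Fact~\ref{fact:basic}\ref{it:comp}, and $N_{\beta_n}(z)\le N(z)-N_{\alpha_n}(z)\to0$ by Fact~\ref{fact:basic}\ref{it:super}. Altogether,
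\begin{align*}
N(z+u_n)&\geq N_{\alpha_n}(z+u_n)+N_{\beta_n}(z+u_n)\\
&\geq N_{\alpha_n}(z)+N_{\beta_n}(u_n)-N_{\beta_n}(z)\geq N(z)+\tfrac13N(u_n)-o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
As before, we may pass to subsequences and allow an error $2\eta$. Split $T_n$ by Lemma~\ref{lem:split}. Proposition~\ref{prop:diffuse} applies to $z+\partial T_n^+$ and $T_n^-$, and Proposition~\ref{prop:short} applies to $T_n^+$. Therefore
\begin{align*}
N(z+\partial T_n)&\geq N(z+\partial T_n^+)+N(\partial T_n^-)-\eta-o(1)\\
&\geq N(z)+\tfrac13N(\partial T_n^+)+N(\partial T_n^-)-\eta-o(1)\\
&\geq N(z)+\tfrac13N(\partial T_n)-2\eta-o(1).\qedhere
\end{align*}
\end{proof}

\section{Sets and subspaces without \texorpdfstring{$\ell_p$}{lp}-sequences}\label{sec:free}

We now show that an $\ell_p$-free set lives near a compact set (Subsection~\ref{subsec:compact}), and in fact near finitely many flat sets (Subsection~\ref{subsec:flat}). Theorems~\ref{thmx:A} and~\ref{thmx:B} are deduced in Subsections~\ref{subsec:Lp} and~\ref{subsec:schur}.

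\subsection{Reduction to a compact set}\label{subsec:compact}
This step follows a known pattern, which goes back to Kalton \cite{Kalton} and to the compact reduction of \cite{ANPP}. For $p<1$ see \cite{AABC,AAC}; in particular, the next lemma is a form of the localization lemma of \cite{AAC}. We include the proofs for completeness.

\begin{lemma}\label{lem:local}
Let $W\subset\F$ be $\ell_p$-free, let $y_n\in W$, and let $z_n$ be molecules with $N(y_n-z_n)\to0$. Let $V_n\subsetneq\Omega$ be pairwise disjoint, let $C_n\subset\Omega$ be nonempty, and suppose that for some $L\geq1$ we have $\rho(x,C_n)\le L\rho(x,\Omega\setminus V_n)$ for all $n$ and all $x$ in the support of $z_n$. Then $N_{\rho/C_n}(z_n)\to0$.
\end{lemma}
\begin{proof}
Put $\tau_n=\rho/(\Omega\setminus V_n)$ and $c_{nk}=N_{\tau_k}(y_n)$. By Fact~\ref{fact:basic}\ref{it:comp} it suffices to prove that $c_{nn}\to0$. Suppose that $c_{nn}\geq\alpha>0$ for infinitely many $n$. As $\sum_k\tau_k\le2\rho$, we have $\sum_kN_{\tau_k}\le2N$, so the sums $\sum_kc_{nk}$ are bounded. Rosenthal's lemma \cite{Rosenthal} gives an infinite set $J$ with $c_{nn}\geq\alpha$ and $\sum_{k\in J\setminus\{n\}}c_{nk}\le\alpha/2$ for $n\in J$. Then, with all indices in $J$,
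\[
2N\Big(\sum_na_ny_n\Big)\geq\sum_k\Big(|a_k|^pc_{kk}-\sum_{n\ne k}|a_n|^pc_{nk}\Big)\geq\frac\alpha2\sum_n|a_n|^p,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:compact}
If $W\subset\F$ is $\ell_p$-free and $\eps>0$, then there is a compact convex $K\subset\Omega$ with $N_{\rho/K}(y)<\eps$ for all $y\in W$.
\end{proposition}
\begin{proof}
Write $B_D=B(0,D)$. We first claim that $\sup_{y\in W}N_{\rho/B_D}(y)\to0$ as $D\to\infty$. Otherwise there are $\eta>0$, radii $D_1<D_2<\dots$, vectors $y_n\in W$ and molecules $z_n$ supported in $B_{D_{n+1}/2}$ such that $N(y_n-z_n)\to0$ and $N_{\rho/B_{D_n}}(z_n)>\eta$. This contradicts Lemma~\ref{lem:local} with $C_n=B_{D_n}$, $V_n=B_{D_{n+1}}\setminus B_{D_n}$ and $L=1$. Coordinatewise truncation is a $1$-Lipschitz retraction onto $B_D$. Replacing $W$ by its push-forward and using Fact~\ref{fact:basic}\ref{it:quot}, we may thus assume that $W\subset\F(B_D)$.

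Write $[A]_r=\{x\colon\rho(x,A)\le r\}$. Our second claim is that for all $r,\eta>0$ there is a finite set $A$ with $N_{\rho/[A]_r}\le\eta$ on $W$. Otherwise there are finite sets $\{0\}=A_1\subset A_2\subset\dots\subset B_D$, vectors $y_n\in W$ and molecules $z_n$ supported in $A_{n+1}$ such that $N(y_n-z_n)\to0$ and $N_{\rho/C_n}(z_n)>\eta$, where $C_n=[A_n]_r$. The sets
\[
V_n=\{x\colon\rho(x,A_{n+1})<r/2<\rho(x,A_n)\}
\]
are pairwise disjoint. If $x\in A_{n+1}\setminus C_n$, then $\rho(x,\Omega\setminus V_n)\geq r/2$ and $\rho(x,C_n)\le D$. This again contradicts Lemma~\ref{lem:local}.

For each $n$, apply the second claim with $r=2^{-n}$ and $\eta=2^{-n-2}\eps$. For the resulting set $A$, let $H=\Psi\circ\Phi$ be given by Fact~\ref{fact:basic}\ref{it:cube}. Define $R_n(x)$ in each coordinate as the median of $H(x)-2r$, $x$ and $H(x)+2r$. Then $R_n$ is $1$-Lipschitz, it is the identity on $[A]_r$, and its range is within $2r$ of a compact set. For $G_n=R_1\circ\dots\circ R_n$, a telescoping sum gives
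\[
N(y-(G_n)_*y)\le\sum_{k\le n}N(y-(R_k)_*y)\le\eps/2,\qquad y\in W.
\]
The closures of the sets $G_n(\Omega)$ decrease, and the $n$th of them is within $2^{1-n}$ of a compact set. So they converge in the Hausdorff distance to a nonempty compact set $K$. Hence $N_{\rho/K}((G_n)_*y)\to0$ for every molecule $y$, and by density for every $y\in\F$. Thus $N_{\rho/K}\le\eps/2$ on $W$. Finally, replace $K$ by its closed convex hull.
\end{proof}

\subsection{Reduction to flat sets}\label{subsec:flat}
We call a set \emph{simple} if it is a singleton, or a finite union of pairwise disjoint flat sets of positive $\HH$-measure. The singleton, or these flat sets, are its \emph{pieces}. A simple set is \emph{adapted} to $\MM\subset\Omega$ if each of its pieces is contained in $\MM$ or disjoint from $\MM$.

\begin{theorem}\label{thm:reduction}
Let $W\subset\F$ be $\ell_p$-free, let $\MM\subset\Omega$ be closed and let $\eps>0$. Then there are simple sets $E^1,\dots,E^k$ adapted to $\MM$ such that
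\[
\min_{i\le k}N_{\rho/E^i}(y)\le\eps,\qquad y\in W.
\]
\end{theorem}

The proof uses the following decomposition of a measure.

\begin{lemma}\label{lem:decomp}
Let $\sigma$ be a finite Borel measure on a nonempty compact set $K\subset\Omega$, let $\MM\subset\Omega$ be closed and let $\eps>0$. There are a simple set $E\subset K$ adapted to $\MM$ and a compact $Z\subset K$ such that $\sigma|_Z$ is curve-singular and $\sigma(K\setminus(E\cup Z))<\eps$.
\end{lemma}
\begin{proof}
Choose an $\HH$-null Borel set $Z_0\subset K$ of maximal $\sigma$-measure, and a countable union of curves $C$ of maximal $\sigma$-measure. The restriction of $\sigma$ to $Z_1=Z_0\cup(K\setminus C)$ is curve-singular, and its restriction to $K\setminus Z_1$ vanishes on $\HH$-null sets. By Fact~\ref{fact:kirchheim}, $K\setminus Z_1$ is, up to a $\sigma$-null set, a countable disjoint union of Borel subsets of flat sets. We may assume that each of them lies in $\MM$ or misses $\MM$. By inner regularity, take for $Z$ a large compact subset of $Z_1$, and for $E$ the union of large compact subsets, of positive $\sigma$-measure, of finitely many of these Borel sets. If $\sigma(K\setminus Z_1)=0$, take a singleton for $E$.
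\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We prove the estimate with $20\Gamma\eps$ in place of $\eps$. Take $K$ from Proposition~\ref{prop:compact} and put $c_0=\Gamma(\sup_WN+\eps)+1$. Say that a chain $T$ \emph{approximates} $y$ if its vertices lie in $K$, $c(T)\le c_0$ and $N(y-\partial T)<\eps$. By Theorem~\ref{thm:canonical} and the convexity of $K$, every $y\in W$ is approximated by chains of arbitrarily small mesh.

Let $\mathfrak M$ be the weak$^*$ compact metrizable set of positive measures on $K$ of mass at most $c_0$. Fix $\sigma\in\mathfrak M$ and take $E$ and $Z$ from Lemma~\ref{lem:decomp}. We \emph{claim} that there are a neighbourhood $\mathcal O$ of $\sigma$ in $\mathfrak M$ and $\delta>0$ such that $N_{\rho/E}(y)\le20\Gamma\eps$ whenever $y\in W$ is approximated by a chain $T$ of mesh less than $\delta$ with $m_T\in\mathcal O$. The theorem follows from the claim by covering $\mathfrak M$ with finitely many such neighbourhoods.

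Suppose the claim fails. Then there are $y_n\in W$ with $N_{\rho/E}(y_n)>20\Gamma\eps$, approximated by chains $T_n$ such that the meshes tend to zero and $m_{T_n}\to\sigma$. Let $T_n'$ consist of the terms $a_j[x_j,y_j]$ of $T_n$ with $\rho(x_j,E\cup Z)<\delta_n$. Here $\delta_n\to0$ so slowly that $\liminf_nc(T_n')\geq\sigma(E\cup Z)$. Every cluster point of $(m_{T_n'})$ is at most $\sigma|_{E\cup Z}$. The discarded terms cost less than $\eps$ for large $n$, so we may assume that
\begin{equation}\label{eq:close}
N(y_n-\partial T_n')<2\eps,\qquad n\in\N.
\end{equation}

We now collapse $E$ to a point. Let $\pi\colon\Omega\to\Omega'=\ell_\infty(I')$ satisfy $\|\pi x-\pi x'\|_\infty=(\rho/E)(x,x')$ for all $x,x'$. We check that $\pi_*(\sigma|_{E\cup Z})$ is curve-singular in $\Omega'$. The set $E$ contributes a single atom. Off $E$ the map $\pi$ is a local isometry, so $Z\setminus E$ is a countable union of compact sets $Q$ on which $\pi$ is isometric. Let $C'\subset\Omega'$ be a curve. By Lipschitz extension, $(\pi|_Q)^{-1}(C')$ is contained in a curve in $\Omega$. So the restriction of $\sigma$ to this set is carried by an $\HH$-null set, and the same is then true of the restriction of $\pi_*(\sigma|_Q)$ to $C'$.

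Since $m_{\pi_*T_n'}\le\pi_*m_{T_n'}$, Theorem~\ref{thm:singular} applies in $\Omega'$ to the chains $\pi_*T_n'$. Their boundaries $u_n=\pi_*\partial T_n'$ satisfy, by Theorem~\ref{thm:canonical} and \eqref{eq:close},
\[
N(u_n)\geq\Gamma^{-1}N_{\rho/E}(\partial T_n')\geq18\eps.
\]
Hence Lemma~\ref{lem:extract} applies with $\beta=6\eps$. Along a subsequence we obtain
\[
N\Big(\sum_na_ny_n\Big)\geq N\Big(\sum_na_nu_n\Big)-2\eps\sum_n|a_n|^p\geq\eps\sum_n|a_n|^p.
\]
This is impossible, as $W$ is $\ell_p$-free.
\end{proof}

The result can be stated without reference to the ambient space.

\begin{corollary}\label{cor:intrinsic}
Let $(\MM,d)$ be a complete $p$-metric space, let $W\subset\F_p(\MM)$ be $\ell_p$-free and let $\eps>0$. There is a set $E\subset\MM$, the union of finitely many points and finitely many curve fragments of $(\MM,d^p)$, such that every $y\in W$ is within $\eps$ of a molecule supported in $E$.
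\end{corollary}
\begin{proof}
View $(\MM,d^p)$ as a closed subset of $\Omega$ and $W$ as a subset of $\F(\MM)$. Apply Theorem~\ref{thm:reduction} with some $\eta>0$ in place of $\eps$. Let $E_{\rm in}$ be the union of the pieces contained in $\MM$, and $E_{\rm out}$ the union of the other pieces. If $E_{\rm out}$ is nonempty, it is a compact set at a distance $\delta>0$ from $\MM$. Take a finite $\delta$-net in it, and for each point $a$ of the net choose $a^*\in\MM$ with $\rho(a,a^*)\le2\rho(a,\MM)$. If $x\in\MM$, $e\in E_{\rm out}$ and $\rho(e,a)\le\delta$, then $\rho(x,a^*)\le3\rho(x,a)\le6\rho(x,e)$.

Let $E$ consist of $E_{\rm in}$ and the points $a^*$. Then $\rho/E\le6\,\rho/E^i$ on $\MM\times\MM$ for every $i$. By Fact~\ref{fact:basic}\ref{it:comp}, $N_{\rho/E}\le6\Gamma\eta$ on $W$. By Fact~\ref{fact:basic}\ref{it:quot} and Theorem~\ref{thm:canonical}, this proves the assertion if $\eta$ is small enough.
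\end{proof}

\subsection{Embedding into \texorpdfstring{$L_p$}{Lp}}\label{subsec:Lp}
The space $\F(E)$ over a simple set is isomorphic to a subspace of $L_p$, but the constants depend on $E$. The point of the next lemma is that, modulo a finite-dimensional subspace, they do not.

\begin{lemma}\label{lem:operator}
For every simple set $E$ there are a finite set $A\subset\Omega$ and an operator $S\colon\F\to L_p$ such that
\[
N_{\rho/A}(y)\le4\|Sy\|^p+25N_{\rho/E}(y),\qquad y\in\F.
\]
\end{lemma}
\begin{proof}
Let $E_1,\dots,E_k$ be the pieces of $E$, and let $h>0$ be smaller than their mutual distances. Extend the functions witnessing flatness to $1$-Lipschitz functions $f_j\colon\Omega\to\R$. Extend $(f_j|_{E_j})^{-1}$ to a $2$-Lipschitz map $\gamma_j\colon\R\to\Omega$. Put $\chi_j=\max\{0,1-2\rho(\cdot,E_j)/h\}$. The sets $\{\chi_j>0\}$ are pairwise disjoint.

Let $g_j(x)\in L_p(\R^3,h^{-1}ds\,dt\,du)$ be the indicator function of
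\[
\{(s,t,u)\colon s<f_j(x)\le t<s+h,\ 0<u<\chi_j(x)\}.
\]
Then
\[
\|g_j(x)-g_j(x')\|^p\le2|f_j(x)-f_j(x')|+\tfrac h2|\chi_j(x)-\chi_j(x')|\le3\rho(x,x').
\]
At each point at most one $g_j$ is nonzero. So $g=(g_1,\dots,g_k)$, with values in the $\ell_p$-sum of $k$ copies of this space, induces an operator $S\mu=\int g\,d\mu$ with $\|S\|^p\le6$. The target space is isometric to $L_p$.

Cover $\bigcup_jf_j(E_j)$ by finitely many consecutive intervals $I=[lh,(l+1)h)$, $l\in\mathbb Z$. Let $A$ consist of the images of their endpoints under all the maps $\gamma_j$.

Let $z$ be a molecule supported in $E$, and put $\phi_j(t)=z(E_j\cap\{f_j\le t\})$. For $s<t<s+h$ and $0<u<1$, the $j$th coordinate of $Sz$ equals $\phi_j(t)-\phi_j(s)$. Hence
\[
\|Sz\|^p\geq\sum_{j,I}\frac1{2h}\int_I\int_I|\phi_j(t)-\phi_j(s)|^p\,dt\,ds\geq\frac12\sum_{j,I}\min_{c\in\R}\int_I|\phi_j-c|^p.
\]
So there are functions $\psi_j$, constant on each $I$ and equal to $\phi_j$ outside these intervals, such that $\omega_j=\phi_j-\psi_j$ satisfies $\sum_j\int|\omega_j|^p\le2\|Sz\|^p$. Each $\omega_j$ is a compactly supported step function $\sum_ic_i\mathbf 1_{[s_i,s_{i+1})}$, with derivative $\omega_j'=\sum_ic_i(\delta_{s_i}-\delta_{s_{i+1}})$. Thus $N((\gamma_j)_*\omega_j')\le2\int|\omega_j|^p$. Moreover $z=\sum_j(\gamma_j)_*\phi_j'$, so the molecule $z-\sum_j(\gamma_j)_*\omega_j'$ is supported in $A$. It follows that $N_{\rho/A}(z)\le4\|Sz\|^p$.

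For arbitrary $y\in\F$ we conclude that
\[
N_{\rho/A}(y)\le N(y-z)+4\|Sz\|^p\le4\|Sy\|^p+25N(y-z).
\]
Now take the infimum over $z$.
\end{proof}

The finite-dimensional part is handled by randomized rounding. Maps into vector-valued $L_p$-spaces were used for a related purpose in \cite{AA}.

\begin{lemma}\label{lem:separate}
For every nonzero $y\in\F$ there is an operator $S\colon\F\to L_p$ with $Sy\ne0$.
\end{lemma}
\begin{proof}
Choose a finite set $A$ with $2N_{\rho/A}(y)<N(y)$, and take $\Phi$ and $\Psi$ from Fact~\ref{fact:basic}\ref{it:cube}. Then $N(y-\Psi_*\Phi_*y)<N(y)$, so $\Phi_*y\ne0$. For $h>0$ and $\theta\in[0,1)^A$ define $R_{h,\theta}\colon\Omega\to\ell_\infty(A)$ coordinatewise by
\[
R_{h,\theta}(x)=h\lfloor\Phi(x)/h+\theta\rfloor.
\]
For fixed $h$ these maps take values in one finite set. We also have $\|R_{h,\theta}(x)-\Phi(x)\|_\infty\le h$ and
\[
\int\|R_{h,\theta}(x)-R_{h,\theta}(x')\|_\infty\,d\theta\le|A|\,\rho(x,x').
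\]
Let $\F'$ be the free $p$-space over $(\ell_\infty(A),\|\cdot\|_\infty^{1/p})$. The formula $(S_h\mu)(\theta)=(R_{h,\theta})_*\mu$, for molecules $\mu$, therefore defines operators $S_h\colon\F\to L_p([0,1)^A;\F')$ with $\|S_h\|^p\le|A|$. As $h\to0$, $S_h\mu$ converges to the constant function $\Phi_*\mu$, first for molecules and then for all $\mu\in\F$. So $S_hy\ne0$ for some $h$. The range of $S_h$ lies in $L_p([0,1)^A;V)$ for a finite-dimensional $V\subset\F'$, and this space is isomorphic to $L_p$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\MM$ be a $p$-metric space and let $Y$ be a closed subspace of $\F_p(\MM)$ which contains no isomorphic copy of $\ell_p$. Then there is an operator $S\colon\F_p(\MM)\to L_p$ whose restriction to $Y$ is an isomorphic embedding.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:canonical} we may regard $Y$ as a subspace of $\F$. Its unit ball $W$ is $\ell_p$-free. For each $k\in\N$, apply Theorem~\ref{thm:reduction} with $\eps=1/k$ (and $\Omega$ as the closed set), and apply Lemma~\ref{lem:operator} to each of the resulting simple sets. Taking the union of the finite sets and the $\ell_p$-sum of the operators, we get a finite set $A_k$ and an operator $S_k\colon\F\to L_p$ with
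\begin{equation}\label{eq:semi}
N_{\rho/A_k}(y)\le4\|S_ky\|^p+25/k,\qquad y\in W.
\end{equation}
By Proposition~\ref{prop:compact}, $Y$ is separable. By Lemma~\ref{lem:separate} and the Lindel\"of property, countably many operators $S_k'\colon\F\to L_p$ separate the points of $Y$. Multiply all $S_k$ and $S_k'$ by sufficiently small positive numbers, and let $S\colon\F\to\ell_p(L_p)\cong L_p$ be the operator with these coordinates. Then $S$ is injective on $Y$.

Suppose that $y_n\in Y$, $\|y_n\|=1$ and $Sy_n\to0$. By \eqref{eq:semi}, $\limsup_nN_{\rho/A_k}(y_n)\le25/k$ for each $k$. The spaces $\F(A_k)$ are finite-dimensional, so the sequence $(y_n)$ is totally bounded. A subsequence converges to a unit vector $y\in Y$ with $Sy=0$, which is a contradiction. Hence $S$ is bounded below on $Y$.
\end{proof}

\begin{corollary}\label{cor:aldous}
\leavevmode
\begin{enumerate}[(a)]
\item Every infinite-dimensional closed subspace of a Lipschitz-free $p$-space contains $\ell_r$ for some $r\in[p,2]$.
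\item A quasi-Banach space without a copy of $\ell_p$, in particular any Banach space, embeds into some Lipschitz-free $p$-space if and only if it embeds into $L_p$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Bastero's theorem \cite{Bastero}, every infinite-dimensional closed subspace of $L_p$ contains some $\ell_r$. Here $p\le r\le2$, because $L_p$ is a $p$-Banach space of cotype $2$. Now use Theorem~\ref{thm:dichotomy} and the fact that $L_p$ is a Lipschitz-free $p$-space.
\end{proof}

\subsection{The Schur \texorpdfstring{$p$}{p}-property and complemented subspaces}\label{subsec:schur}
We first recall the free $p$-space over a compact set $C\subset\R$ with the $p$-metric $|s-t|^{1/p}$; compare \cite[Theorem 4.13]{AACD}. The correspondence $\delta_t-\delta_s\mapsto\mathbf 1_{[s,t]}$ is isometric, as one sees from the chain joining consecutive points of the support of a molecule. It identifies this space with the closed span in $L_p(\R)$ of the functions $\mathbf 1_{[s,t]}$, $s,t\in C$. The span contains the indicator functions of the bounded gaps of $C$, so its closure contains $L_p(C)$.

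\begin{theorem}\label{thm:schur}
For a complete $p$-metric space $(\MM,d)$ the following are equivalent.
\begin{enumerate}[(a)]
\item\label{it:p1u} $(\MM,d^p)$ is purely $1$-unrectifiable.
\item\label{it:schur} $\F_p(\MM)$ has the Schur $p$-property.
\item\label{it:sat} Every infinite-dimensional closed subspace of $\F_p(\MM)$ contains $\ell_p$.
\item\label{it:l2} $\F_p(\MM)$ does not contain $\ell_2$.
\item\label{it:Lp} $\F_p(\MM)$ does not contain $L_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{it:p1u}$\Rightarrow$\ref{it:schur}: The sets $E$ in Corollary~\ref{cor:intrinsic} are finite, so every $\ell_p$-free set is totally bounded.

\ref{it:schur}$\Rightarrow$\ref{it:sat}$\Rightarrow$\ref{it:l2} is clear, and \ref{it:l2}$\Rightarrow$\ref{it:Lp} holds because $L_p$ contains $\ell_2$.

\ref{it:Lp}$\Rightarrow$\ref{it:p1u}: If $(\MM,d^p)$ contains a bi-Lipschitz copy of a compact $C\subset\R$ of positive measure, then $\F_p(\MM)$ contains $L_p(C)\cong L_p$, by Theorem~\ref{thm:canonical} and the description above.
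\end{proof}

For free $p$-spaces over $p$-Banach spaces, the metric condition becomes a linear one.

\begin{corollary}\label{cor:pbanach}
Let $X$ be a $p$-Banach space. Then $\F_p(X)$ has the Schur $p$-property if and only if every operator $L_p\to X$ is zero. This is the case if $X^*$ separates the points of $X$.
\end{corollary}
\begin{proof}
If $T\colon L_p\to X$ is nonzero, then $t\mapsto T\mathbf 1_{[0,t]}$ is a nonconstant Lipschitz map into $(X,\|\cdot\|^p)$. By Fact~\ref{fact:kirchheim}, its image contains a curve fragment.

Conversely, suppose that all operators $L_p\to X$ vanish, and let $\gamma\colon C\to(X,\|\cdot\|^p)$ be Lipschitz, where $C\subset\R$ is compact of positive measure. The linearization of $\gamma$ vanishes on $L_p(C)$. Hence
\[
\|\gamma(t)-\gamma(s)\|^p\le\Lip(\gamma)\,\big|[s,t]\setminus C\big|,\qquad s,t\in C,\ s<t.
\]
At a density point of $C$ this shows that $\gamma$ is not bi-Lipschitz. So the equivalence follows from Theorem~\ref{thm:schur}. The last assertion holds because $L_p^*=\{0\}$.
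\end{proof}

\begin{corollary}\label{cor:complemented}
Let $X$ be an infinite-dimensional complemented subspace of a Lipschitz-free $p$-space. Then $X$ contains $\ell_p$. If $X^*$ separates the points of $X$, then $X$ has the Schur $p$-property.
\end{corollary}
\begin{proof}
Let $P\colon\F_p(\MM)\to X$ be a projection, and let $\delta\colon\MM\to\F_p(\MM)$ be the canonical embedding. Let $L\colon\F_p(\MM)\to\F_p(X)$ be the push-forward under $P\circ\delta$, and let $\beta\colon\F_p(X)\to X$ be the linearization of the identity of $X$. Then $\beta L=P$, so $L$ embeds $X$ into $\F_p(X)$. The second assertion now follows from Corollary~\ref{cor:pbanach}.

Suppose that $X$ does not contain $\ell_p$. By Theorem~\ref{thm:dichotomy} we may assume that $X\subset L_p$. The family $\{|x|^p\colon x\in B_X\}$ is uniformly integrable, since otherwise the argument of Lemma~\ref{lem:local}, applied to disjoint measurable sets, would give an $\ell_p$-sequence. Thus for each $\eps>0$ there is $M$ such that every $x\in B_X$ is within $\eps^{1/p}$ of a function bounded by $M$. It follows that
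\[
\|x_1+\dots+x_n\|^p\le M^pn^p+\eps n,\qquad x_1,\dots,x_n\in B_X.
\]
Every $f\in B_{L_p}$ can be written as $n^{-1/p}(f_1+\dots+f_n)$ with $f_i\in B_{L_p}$. Letting $n\to\infty$ and then $\eps\to0$, we see that every operator $L_p\to X$ is zero. By Corollary~\ref{cor:pbanach}, $\F_p(X)$, and hence $X$, has the Schur $p$-property. So $X$ contains $\ell_p$, a contradiction.
\end{proof}

A space with the $p$-Lipschitz lifting property of \cite{AK} is complemented in its own free $p$-space, so Corollary~\ref{cor:complemented} applies to it. For example, the Hardy space $H_p$ has a separating dual and contains $\ell_2$. Therefore it fails the lifting property, and it is not complemented in any Lipschitz-free $p$-space.

\section{Open questions}\label{sec:open}

The proof of Theorem~\ref{thm:dichotomy} relies on compactness and gives no bound for the isomorphism constant. It says nothing about finite-dimensional subspaces, and it would be interesting to have a local version.

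\begin{question}
Let $p<r\le1$ and $C\geq1$. Do the finite-dimensional subspaces of Lipschitz-free $p$-spaces which are $C$-isomorphic to $r$-Banach spaces embed into $L_p$ with a constant depending only on $p$, $r$ and $C$?
\end{question}

By Theorem~\ref{thm:schur}, a Lipschitz-free $p$-space has the Schur $p$-property or contains $L_p$. Corollary~\ref{cor:complemented} suggests that this may pass to complemented subspaces.

\begin{question}
Does every complemented subspace of a Lipschitz-free $p$-space either have the Schur $p$-property or contain $L_p$?
\end{question}

\end{document}
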